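\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ivol}{Ivol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Sesh}{Sesh}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
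\newtheorem{cons}[thm]{Construction}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Explicit Volume Thresholds for Iitaka Fibration Indices]{Explicit Volume Thresholds for Iitaka Fibration Indices of Log Canonical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit form of \cite[Theorem 1.3]{Liu26} for log canonical pairs, without a DCC condition or a polarization. Let $m\geq2$, and let $(V,C)$ have nonzero coefficients at least $1/m$ and Iitaka dimension $d\ge1$. Suppose that its Iitaka volume exceeds $(mq)^{300^d}$, where $q$ bounds the denominators of the moduli part. If $|\rd{m(K_V+C)}|$ does not define the Iitaka fibration, then the failure already occurs on the fibers of a nontrivial fibration. For pairs of log general type $q=1$, and the threshold is optimal up to the value of the constant $300$.
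\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex and projective, and all boundaries have rational coefficients.

On a smooth $n$-fold $V$ of general type, $|mK_V|$ is birational once $m$ reaches a constant $r_n$ \cite{HM06,Tak06,Tsu06}. After work of Chen and Jiang \cite{CJ17} in dimensions four and five, Chen and Liu \cite{CL24} showed that $m\geq r_{n-1}$ suffices when $\vol(K_V)$ is large. Liu \cite[Theorem 1.3]{Liu26} carried this over to Iitaka fibrations. His pairs $(V,C)$ are $\epsilon$-lc, have coefficients in a DCC set $\Phi$, and have a good minimal model whose Iitaka fibers carry a polarization of volume at most $u$. He proved that, above some Iitaka volume $v(n,\Phi,u,\epsilon)$, the system $|m(K_V+C)|$ defines the Iitaka fibration whenever $mC$ is integral and $m$ is divisible by the indices of all lower dimensions. Uniform indices have since been obtained without a polarization \cite{OAI26,HLS26}.

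The thresholds in \cite{CL24,Liu26} come from boundedness theorems and are not explicit. We give an explicit threshold, which does not involve the coefficient set, and we show that its growth is the correct one.

\begin{defi}
Let $(V,C)$ be an lc pair with $\kappa(K_V+C)\geq0$, and let $V\dashrightarrow Y$ be the Iitaka fibration of $K_V+C$. An integer $m>0$ is an \emph{Iitaka degree} of $(V,C)$ if $H^0(V,\rd{m(K_V+C)})$ is nonzero and the ratios of its elements generate $\bC(Y)$. A prime divisor over $V$ is \emph{vertical} if it does not dominate $Y$.

When $\dim Y>0$, we let $q(V,C)$ be the largest denominator of a coefficient of $b\mathbf M$. Here $\mathbf M$ is the moduli b-divisor of the Iitaka fibration and $b$ is the least Iitaka degree of its generic fiber (see Construction \ref{cbf}).
\end{defi}

We have $q(V,C)=1$ if $K_V+C$ is big, and $q(V,0)\le12$ if $V$ is smooth of Kodaira dimension $\dim V-1$. For any smooth $V$, \cite[Theorem 3.1]{FM00} bounds $q(V,0)$ explicitly by a Betti number attached to the fiber. Our main result is the following.

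\begin{thm}\label{main}
Let $m\geq2$. Let $(V,C)$ be an lc pair whose nonzero coefficients are at least $1/m$, with $\kappa(K_V+C)=d\geq1$ and $q(V,C)\leq q$. Assume that
$$\ivol(K_V+C)>(mq)^{300^d}.$$
Then there are a log resolution $V'\to V$ and a fibration $f:V'\to T$, with $\dim T>0$ and factoring through the Iitaka fibration, that have the following property.

Let $\widetilde C$ be the strict transform of $C$ plus the reduced exceptional divisor, let $S$ be the vertical part of $\rd{\widetilde C}$, and let $X$ be a very general fiber of $f$. If
$$\bigl|\rd{m(K_X+\widetilde C|_X)}-S|_X\bigr|$$
defines the Iitaka fibration of $K_X+\widetilde C|_X$, then $m$ is an Iitaka degree of $(V,C)$.
\end{thm}

The dimension of $V$ does not appear in the bound. In the form used in \cite{Liu26}, the result reads as follows.

\begin{thm}\label{lifting}
Let $n\geq2$, and let $\Phi\subseteq[0,1]\cap\bQ$ be any set. Let $(V,C)$ be an lc pair of dimension $n$ with coefficients in $\Phi$, $\kappa(K_V+C)=d\geq1$ and $q(V,C)\le q$. Then $m$ is an Iitaka degree of $(V,C)$ in each of the following cases. In each, only lower-dimensional pairs of nonnegative Iitaka dimension are considered.
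\begin{itemize}
\item[(1)] $(V,C)$ is $\epsilon$-lc, $m$ is an Iitaka degree of all klt pairs of dimension $n-1$ with coefficients in $\Phi$, and $\ivol(K_V+C)>(mqn/\epsilon)^{300^d}$.
\item[(2)] $1$ belongs to $\Phi$ and is an accumulation point of $\Phi$, $m$ is an Iitaka degree of all lc pairs of dimension $n-1$ with coefficients in $\Phi$, and $\ivol(K_V+C)>(mq)^{300^d}$.
\item[(3)] $V$ is smooth, $C=0$, $m$ is an Iitaka degree of all smooth $(n-1)$-folds, and $\ivol(K_V)>(mq)^{300^d}$.
\end{itemize}
\end{thm}

The exponent in Theorem \ref{main} has to be exponential in $d$.

\begin{thm}\label{optimal}
Fix $n,m\geq2$. Consider log smooth klt pairs of log general type, of dimension between $1$ and $n$, whose nonzero coefficients are at least $1/m$. Let $v(n,m)$ be the least number such that the conclusion of Theorem \ref{main} holds for all such pairs of volume greater than $v(n,m)$. Then
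$$(3m)^{2^{n-2}}(8m)^{-n}\leq v(n,m)\leq m^{300^n}.$$
\end{thm}

These three theorems use neither abundance nor a boundedness theorem. With the recent results of \cite{HJL26,HLS26}, the parameter $q$ can be eliminated.

\begin{cor}\label{uniform}
In each case of Theorem \ref{lifting}, the hypothesis on $m$ implies that $q(V,C)$ is bounded in terms of $n$ and $m$ only. Moreover, for fixed $n$, $\Phi$ and, in case {\rm(1)}, $\epsilon$, one volume threshold serves for all $m$ satisfying that hypothesis.
\end{cor}

The proof has two key steps. The first is Theorem \ref{tower}. It attaches to a big adjoint divisor a tower of fibrations which sorts the directions by the amount of positivity they carry, and it shows that this positivity is pulled back from the bases. The second is Theorem \ref{subfield}. It says that a lower bound for log discrepancies is at worst squared, up to a controlled factor, on passing to a subfield of codimension one. We apply the second result along the tower, starting with the least positive directions. This order is what makes the exponent exponential in $d$ rather than in $d^2$.

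\medskip
{\bf Remarks.} The constant $300$ is not optimized, and we do not know whether it can be lowered to $2$. The lower bound in Theorem \ref{optimal} concerns Theorem \ref{main}; we do not claim it for Theorem \ref{lifting}. The bound for $q$ in Corollary \ref{uniform} is not made explicit here. Example \ref{elliptic} shows that the term $S|_X$, the dependence on $\epsilon$ and the accumulation hypothesis are all necessary.

The plan of finding a fibration and then extending sections from two fibers is that of \cite{CJ17,CL24,Liu26}; see also \cite{Lac23,Wang25}. Our fibrations are generated by chains of curves, as in \cite{Cam92,KMM92}. We use the differentiation argument of \cite{EKL95} in the form given in \cite[Lemma 5.3]{HJL26}. A related fibration appears in \cite[Lemma 3.2]{HLS26}, and that paper also uses \cite{CP19} to control determinants. Theorem \ref{subfield} replaces the bound for log canonical thresholds of \cite{Bir21} used in \cite{Liu26}. A polynomial estimate of a related kind, for finite covers of projective space, is proved in \cite[Lemma 9.1]{BDY26}; we do not use it. The examples for Theorem \ref{optimal} are modeled on the Sylvester-type simplices in \cite{LZ91}.

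\medskip
{\bf Organization of the paper.} Section \ref{s2} collects the tools. The tower is built in Section \ref{s3}, and the estimate for log discrepancies is proved in Section \ref{s4}. Section \ref{s5} combines them into an extension theorem. Theorems \ref{main} and \ref{lifting} and Corollary \ref{uniform} are deduced in Section \ref{s6}. Section \ref{s7} contains the examples and the proof of Theorem \ref{optimal}.

\section{Preliminaries}\label{s2}

\subsection{Notation.}
We write $D\geq_\bQ D'$ if $D-D'$ is $\bQ$-linearly equivalent to an effective divisor, and $D\succeq D'$ if $D-D'$ is pseudo-effective. The coefficient of $P$ in $D$ is $\mu_PD$, and $\fr D$ is the fractional part. Log discrepancies are denoted by $a(E,X,\Delta)$. A pair is $\epsilon$-lc if they are at least $\epsilon$ for all $E$, exceptional or not. If $\kappa(D)=d$, then $\ivol(D)=\limsup d!\,h^0(\rd{lD})/l^d$.

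A \emph{fibration} is a dominant rational map with irreducible general fibers. It is \emph{almost holomorphic} if it restricts to a proper morphism over a dense open subset of the base. For multiplier ideals and vanishing theorems we refer to \cite{Laz04}.

A \emph{smooth generalized pair} $(Y,B+M)$ consists of a smooth variety $Y$, a boundary $B$ with simple normal crossing (snc) support and coefficients in $[0,1]$, and a nef $\bQ$-divisor $M$. On a log resolution, the strict transform of $B$ plus the reduced exceptional divisor gives another one. Its adjoint divisor is the pullback of $K_Y+B+M$ plus an effective exceptional divisor.

\subsection{Widths and Seshadri constants.}
Let $D\ge_\bQ0$ on $Y$, and let $Y\dashrightarrow T$ be a fibration. Let $y$ be a very general point and $Z$ the fiber through it. The \emph{width} $\wid(D/T)$ is the supremum of $\mult_y(\Gamma|_Z)$ over all $0\le\Gamma\sim_\bQ D$ whose support does not contain $Z$. If $T$ is a point we write $\wid(D)$.

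Widths are unchanged by birational pullback followed by adding an effective exceptional divisor. If $D$ is big and $D\succeq D'$, then $\wid(D')\le\wid(D)$. Counting jets gives $\vol(D)\leq\wid(D)^{\dim Y}$.

\begin{lemma}\label{count}
Let $Y$ be smooth, let $N$ be an effective integral divisor, and let $Y\to T$ be a fibration that is a morphism, with $\dim T=k$. Let $Z$ be the fiber through a very general point $y$. Then $\mult_y\Gamma\leq\mult_Z\Gamma+\wid(N|_Z)$ for all $\Gamma\in|N|$, and
$$h^0(Y,N)\leq(\wid(N)+1)^k\,h^0(Z,N|_Z).$$
\end{lemma}

\begin{proof}
The normal bundle of $Z$ is trivial. So the leading term of a section along $Z$ is a homogeneous polynomial in $k$ variables, of degree at most $\wid(N)$, with coefficients in $H^0(Z,N|_Z)$. Both assertions follow.
\end{proof}

For $H$ nef, $\Sesh(H)$ denotes its Seshadri constant at a very general point.

\begin{lemma}\label{KT}
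If $H$ is nef on a smooth variety $T$ of dimension $k$ and $\Sesh(H)\geq N>0$, then $K_T\succeq-\frac{k+1}{N}H$.
\end{lemma}

\begin{proof}
By continuity we may assume that $H$ is ample, $N$ is rational and $\Sesh(H)>N$. For divisible $l$, the system $|lH|$ separates $lN$-jets at a general point. So the determinant of the bundle of $lN$-jets of $lH$ is effective. It is a positive multiple of $lH+\frac{lN}{k+1}K_T$.
\end{proof}

\begin{defi}
Let $g:Y\dashrightarrow T$ be a fibration with $T$ smooth. A $\bQ$-Cartier divisor $D$ satisfies \emph{condition $\cS(N)$ over $T$} if there is an ample $\bQ$-divisor $H$ on $T$ with $\Sesh(H)\geq N$ such that $D\geq_\bQ g^*H$ on a resolution of $g$.
\end{defi}

The last inequality means that $\psi\cdot H^0(T,lH)\subseteq H^0(Y,lD)$ for some sufficiently divisible $l$ and some rational function $\psi\ne0$. So $\cS(N)$, like $\wid(D/T)$, depends only on the section ring of $D$.

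\begin{lemma}\label{nonvan}
Let $Z$ be smooth of dimension $e\geq1$, and let $L,N$ be integral divisors with $|L|$ birational. Let $\Theta\geq0$ be such that $N-K_Z-\Theta$ is big. Then for general $z$ outside the support of $\Theta$, the sheaf $\OO_Z(N+eL)\otimes\cJ(\Theta)$ has a section not vanishing at $z$. The meaning of ``general'' depends on $\Theta$ only through its class.
\end{lemma}

\begin{proof}
Write $N-K_Z-\Theta\sim_\bQ A+E$ with $A$ ample and $E\geq0$. Let $\Gamma_0,\dots,\Gamma_e\in|L|$ be general members through $z$. Then $z$ is an isolated point of the cosupport of $\cJ(\Theta+E+\frac e{e+1}\sum\Gamma_j)$. Apply Nadel vanishing.
\end{proof}

\subsection{Positivity for fibrations.}
In this subsection $(Y,B+M)$ is a smooth generalized pair and $D=K_Y+B+M$. The morphism $g:Y\to T$ is a fibration onto a smooth variety, with very general fiber $Z$.

\begin{lemma}\label{WP}
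Assume that $D|_Z$ is big, and let $P$ be an ample $\bQ$-divisor. For all sufficiently divisible $l$, the map
$$H^0(Y,l(D-g^*K_T+P))\to H^0(Z,l(D+P)|_Z)$$
is surjective. In particular, $D\succeq g^*K_T$.
\end{lemma}

\begin{proof}
Choose $A$ ample on $T$ with $P-g^*A$ ample, and an snc klt boundary $\Delta\sim_\bQ B+M+P-g^*A$. By flattening there is a model $g':Y'\to T'$ of $g$, with $Y'$ and $T'$ smooth and with the same generic fiber, such that every divisor whose image in $T'$ has codimension at least two is exceptional over $Y$. We may assume that the strict transform $\Delta'$ has snc support.

By \cite{BCHM10}, for divisible $l_0$ the section ring of $l_0(K_{Y'}+\Delta')$ on the generic fiber is generated in degree one. The sheaf $\cF=g'_*\OO(l_0(K_{Y'/T'}+\Delta'))$ is weakly positive \cite[Theorem 1.1]{Fuj17}. Hence $(S^j\cF)^{**}\otimes\OO_{T'}(jl_0A)$ is generically generated for divisible $j$. Its sections give sections of $jl_0(K_{Y'/T'}+\Delta'+g'^*A)$ whose poles are exceptional over $Y$. Since $K_{T'/T}\geq0$, they push forward to sections of $jl_0(K_{Y/T}+\Delta+g^*A)$.
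\end{proof}

\begin{lemma}\label{det}
Assume that $D$ is big. Let $N$ be an integral divisor, and let $\cE\subseteq g_*\OO_Y(N)$ be locally free of rank $r$. Then
$$\tfrac1r\,g^*\det\cE\preceq N+\beta(D-g^*K_T)\qquad\text{for every }\beta\geq\wid(N|_Z).$$
\end{lemma}

\begin{proof}
By \cite{BDPP13} it suffices to test against a movable curve class $\alpha$. We use slopes with respect to $\alpha$ and their additivity under tensor products \cite{GKP16}. Let $\cF\subseteq T_Y$ be the foliation defined by $g$, so that $K_\cF\leq K_{Y/T}$. Let $\cG\subseteq\cF$ be the part of positive slope in its Harder--Narasimhan filtration.

We claim that $K_\cG+B+M\succeq0$. This is clear if $\cG=0$. Otherwise the bracket $\wedge^2\cG\to\cF/\cG$ vanishes for slope reasons. So $\cG$ is a foliation of positive minimal slope, and it has algebraic leaves by \cite[Theorem 1.1]{CP19}. On a high log resolution they are the fibers of a morphism, and the adjoint divisor is big on these fibers. By \cite[Theorem 3.4]{CP19}, the canonical divisor of such a foliation plus an snc boundary pushes forward to a pseudo-effective divisor as soon as it is pseudo-effective on the general fiber. Adding small ample divisors to $M$ gives the claim.

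It follows that
$$0\geq c_1(\cF/\cG)\cdot\alpha=(K_\cG-K_\cF)\cdot\alpha\geq-(D-g^*K_T)\cdot\alpha .$$
All Harder--Narasimhan slopes of $\cF/\cG$ are nonpositive. Hence $\mu_{\max}(\cF^*)\leq(D-g^*K_T)\cdot\alpha$, and the right side is nonnegative.

Filter $g^*\cE$ by the order of vanishing along the fiber at the varying point. Differentiation by vector fields in $\cF$ embeds the $j$-th graded piece in $\mathcal Hom(\cF^{\otimes j},\OO_Y(N))$, and only $j\le\beta$ occur. So every piece has slope at most $(N+\beta(D-g^*K_T))\cdot\alpha$.
\end{proof}

\subsection{The canonical bundle formula and rounding.}

\begin{cons}\label{cbf}
We follow \cite{FM00}. Let $(V,C)$ be lc with $\kappa(K_V+C)\geq1$. On a log resolution $W\to V$, let $C_W$ be the strict transform of $C$ plus the exceptional divisors $E$ with coefficients $\max\{1-a(E,V,C),1/2\}$. This operation may be repeated. It changes neither the lc places nor the log pluricanonical sections over any open subset of $V$.

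Assume that the Iitaka fibration is a morphism $h:W\to Y$ with $Y$ smooth. By flattening, take $Y$ so high that no prime divisor of $V$ has image of codimension at least two in $Y$.

The degrees $l$ in which $\rd{l(K_W+C_W)}$ has a section on the generic fiber are the multiples of an integer $b$. These sections are the $\bC(Y)$-multiples of $\omega^{l/b}$ for a rational $b$-canonical form $\omega$. Any nonzero global section $s$, of degree $l$ say, determines them together with $\bC(Y)$: the number $b$ is the least one for which some rational $b$-canonical form $\omega$ has $\omega^l/s^b\in\bC(Y)$.

Put $\Omega=\frac1b\dv\omega$. For a prime divisor $P\subset Y$, let $\theta_P$ be the log canonical threshold of $h^*P$ with respect to the sub-pair $(W,-\Omega)$ over the generic point of $P$. Put
$$d_P=\min_E\frac{\mu_E(\Omega+C_W)}{\mu_Eh^*P},$$
where $E$ runs over the prime divisors of $W$ dominating $P$. Define
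$$D=\sum d_PP,\qquad B=\sum(1-\theta_P+d_P)P,\qquad M=D-K_Y-B.$$
For $b\mid l$, the definitions give
\begin{equation}\label{sections}
\begin{gathered}
h_*\OO_W(\rd{l(K_W+C_W)})\subseteq\OO_Y(\rd{lD})\,\omega^{l/b},\\
H^0(V,\rd{l(K_V+C)})=H^0(Y,\rd{lD})\,\omega^{l/b}.
\end{gathered}
\end{equation}
Thus $D$ is big and $\vol(D)=\ivol(K_V+C)$.

On the generic fiber, $\Omega+C_W$ is effective of Iitaka dimension zero. So $(W,-\Omega)\to Y$ is an lc-trivial fibration, and $M$ is the trace of its moduli b-divisor $\mathbf M$. By \cite[Theorem 3.6]{FG14}, $\mathbf M$ descends to a nef $\bQ$-divisor on a high model. The number $q(V,C)$ is the largest denominator of the numbers $b\theta_P$ on all models. It depends only on $\bC(Y)$ and one nonzero section.

Passing to higher models does not change $\theta_P$ or $d_P$ for the old divisors $P$. We may therefore assume that $M$ is nef, that $B$ has snc support, and that $Y$ dominates any given model.
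\end{cons}

\begin{lemma}\label{round}
$(Y,B+M)$ is a smooth generalized pair. Suppose further that $m\geq2$, $b\mid m$, $q(V,C)\le q$, the nonzero coefficients of $C$ are at least $1/m$, and no lc place of $(V,C)$ is vertical. Write $\rd{mD}=m(K_Y+B'+M)$. Then $\frac12B\leq B'\leq B$, and the coefficients of $B'$ are at most $1-\frac1{mq}$.
\end{lemma}

\begin{proof}
Over the generic point of $P$ we have $-\Omega+d_Ph^*P\leq C_W$. So $\theta_P\geq d_P$, with strict inequality if there is no vertical lc place. Let $E$ compute $d_P$, and put $a=\mu_E\Omega$, $c=\mu_EC_W$, $k=\mu_Eh^*P$. From $\theta_P\leq(1+a)/k$ we get $\mu_PB\geq(k-1+c)/k\geq0$. This proves the first assertion.

Under the further assumptions, $ma\in\bZ$ and $\fr{mc}\leq mc/2$. Hence
$$\mu_P(B-B')=\frac{\fr{md_P}}m\leq\frac{k-1+\fr{mc}}{mk}\leq\frac12\mu_PB.$$
Finally, $m(1-\mu_PB')=m\theta_P-\rd{md_P}$ is positive and has denominator at most $q$.
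\end{proof}

\section{Towers of Fibrations}\label{s3}

\begin{defi}
Let $D$ be a big $\bQ$-divisor on a variety $Y$ of dimension $d$. An \emph{$x$-tower} for $D$ is a sequence of fibrations $Y\dashrightarrow T_0\dashrightarrow\cdots\dashrightarrow T_i$ onto smooth varieties, such that the numbers $e_j=d-\dim T_j$ satisfy $0=e_0<\dots<e_i<d$ and
\begin{itemize}
\item[(T1)] $\wid(D/T_j)\leq x^{3\cdot100^{e_{j-1}}}$ for $1\leq j\leq i$;
\item[(T2)] $D$ satisfies $\cS(50d^2)$ over $T_j$ for $1\leq j\leq i$;
\item[(T3)] $D$ satisfies $\cS(x^{100^{e_i}})$ over $T_i$.
\end{itemize}
\end{defi}

\begin{thm}\label{tower}
Let $(Y,B+M)$ be a smooth generalized pair of dimension $d\ge1$, let $D=K_Y+B+M$, and let $x\geq2^{12d^2}$. If $\vol(D)>x^{3d\cdot100^{d-1}}$, then there is a sequence which is an $x$-tower for both $D$ and $\frac12D$.
\end{thm}

\begin{proof}
{\em Step 1.} We approximate $D$ by an ample divisor.

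For divisible $l$, let $lP_l$ be the moving part of $|lD|$ on a resolution. By Fujita approximation, choose $l_0$ such that $|l_0D|$ is birational and $P=P_{l_0}$ has $P^d\geq\frac12\vol(D)$. We regard $P$ as an ample $\bQ$-divisor on the normalization $\overline Y$ of the image, and use the same letter for its pullbacks.

If $l_0\mid l$, then $P^{d-1}\cdot P_l\leq P_l^d\leq2P^d$. So $3dP-P_l$ is big by Siu's criterion \cite[Theorem 2.2.15]{Laz04}. For a fibration $g:Y\dashrightarrow T$ with very general fiber $Z$, taken on a smooth model, put $w_g=1+\wid(P|_Z)$. Then
\begin{equation}\label{wD}
\wid(D/T)\leq3d\,w_g.
\end{equation}

\medskip
{\em Step 2.} We attach a nef class $H_g$ to a fibration $g$ with $e=\dim Z<d$.

Choose a smooth model $T$ of the base over which the graph $\mathcal Z\subseteq\overline Y\times T$ is flat. For large divisible $l$, the direct image $\cE_l$ of $\OO_{\mathcal Z}(lP)$ is locally free, of rank $r_l$ say, and commutes with base change. For a curve $\tau\subseteq T$, let $\mathcal Z_\tau$ be the base change of $\mathcal Z$ to its normalization. By Riemann--Roch on $\mathcal Z_\tau$, the classes $c_1(\cE_l)/(lr_l)$ converge to a rational class $H_g\in N^1(T)$ with
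\begin{equation}\label{Hg}
H_g\cdot\tau=\frac{P^{e+1}\cdot\mathcal Z_\tau}{(e+1)\,P^e\cdot Z}\geq0.
\end{equation}
Put $s_g=\Sesh(H_g)$. From now on $g$ is taken as a morphism on a log resolution $Y'$ of $(Y,B)$ dominating $\mathcal Z$. Let $D'$ be its adjoint divisor.

\medskip
{\em Step 3.} We show that if $s_g\geq2(d+1)w_g$, then $D$ satisfies $\cS(s_g/3w_g)$ over $T$.

Apply Lemma \ref{det} to $\cE_l\subseteq g_*\OO_{Y'}(lP)$ and let $l\to\infty$. Using Lemma \ref{KT} and $P\preceq D'$, we get
$$g^*H_g\preceq P+(w_g-1)(D'-g^*K_T)\preceq w_gD'+\tfrac12g^*H_g.$$
So $D'-c\,g^*H_g$ is big for rational $c$ with $1/3w_g\le c<1/2w_g$. We may add a small ample divisor to $cH_g$. As $D'$ and $D$ have the same section ring, the assertion follows.

\medskip
{\em Step 4.} We construct a fibration $T\dashrightarrow T'$ with $\dim T'<\dim T$ such that the composite $g':Y\dashrightarrow T'$ satisfies
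\begin{equation}\label{coarser}
w_{g'}\leq w_g+d^2(s_g+1).
\end{equation}

Put $a=s_g+1$. By countability there is an irreducible family of pointed irreducible curves $(\tau,t_\tau)$ on $T$, with dense marked points, such that $H_g\cdot\tau<a\mult_{t_\tau}\tau$. Cutting down the parameter space, we assume that $\tau\mapsto t_\tau$ is finite \'etale over an open set $T^\circ$.

Call a subvariety meeting $T^\circ$ \emph{saturated} if it contains all curves of the family marked at its general point. Saturated subvarieties form countably many algebraic families. Among those families which cover $T$, choose one whose members have least dimension $k$. Then $k\geq1$, and no saturated subvariety of smaller dimension passes through a very general point $t$. Two general members through $t$ coincide: $t$ is a general point of both, so a component of their intersection through $t$ is saturated. The members are therefore the fibers of a fibration $T\dashrightarrow T'$.

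Let $U$ be a very general member. We may assume that $g'$ is a morphism on $Y'$; let $Z'$ be its fiber over $U$. Fix a divisible $l$. Over a smooth open subset of $U$, the elements $\sigma\in H^0(Z',lP)$ are sections of the vector bundle $g_*\OO_{Z'}(lP)$. The order $\nu_\sigma(t)$ of $\sigma$ at $t$ is its multiplicity along the fiber $Z_t$.

Let $\tau$ be marked at a general point of $U$, so that $\tau\subseteq U$. If $\sigma$ does not vanish identically over $\tau$, its divisor there contains $\nu_\sigma(t_\tau)\mult_{t_\tau}\tau$ fibers. Intersecting with $P^e$ and using \eqref{Hg} gives $\nu_\sigma(t_\tau)\leq dal$. Thus the jet of order $\rd{dal}$ of $\sigma$ at $t_\tau$ determines $\sigma(t)$ for $t\in\tau$. On each component of the variety of pairs $(\tau,t)$, we get in local frames
$$\sigma(t)=\sum_{|\gamma|\leq dal}h_\gamma(\tau,t)\,(\partial^\gamma\sigma)(t_\tau),$$
with matrices $h_\gamma$ of rational functions independent of $\sigma$. The map $(\tau,t)\mapsto t$ is generically smooth, and $\tau\mapsto t_\tau$ is generically finite. Hence there is a dense open set $U_l\subseteq U$, independent of $\sigma$, such that
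\begin{equation}\label{diff}
\nu_\sigma(t)\geq\nu_\sigma(t_\tau)-dal\qquad\text{for }t_\tau\in U_l\text{ and general }t\in\tau .
\end{equation}

Suppose that $\sigma\neq0$ and $\nu_\sigma(t)>kdal$ at a very general point $t$. The sets $\Sigma_j=\{\nu_\sigma>(k-j)dal\}$, for $0\leq j\leq k$, are proper closed subsets of $U_l$. Choose components $W_j$ of $\Sigma_j$ with $t\in W_0\subseteq\dots\subseteq W_k$. Their dimensions are less than $k$, so $W_j=W_{j+1}$ for some $j$. By \eqref{diff}, a curve marked at a general point of $W_j$ lies in the closure of $\Sigma_{j+1}$, hence in that of $W_{j+1}=W_j$. So the closure of $W_j$ is saturated, which contradicts the choice of $k$.

Therefore $\nu_\sigma(t)\leq d^2al$, and Lemma \ref{count} gives \eqref{coarser}.

\medskip
{\em Step 5.} We assemble the tower.

Start from the identity of $Y$ and repeat Step 4 until the base is a point. This takes at most $d$ steps. Put $N_g=\max\{100d^2,s_g/3w_g\}$, so that $w_{g'}\leq5d^2N_gw_g$.

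Keep the first fibration, the last one, and those with $N_g>100d^2$. Denote their bases by $T_0,\dots,T_s$, and the numbers attached to all but the last by $N_0,\dots,N_{s-1}$. If $N_j>100d^2$, then $D$ satisfies $\cS(N_j)$ over $T_j$ by Step 3.

Let $i$ be the first index with $N_i>2x^{100^{e_i}}$, and put $i=s$ if there is none. Note that $3d(1000d^4)^d\leq x$. For $1\le j\leq i$, \eqref{wD} gives
$$\wid(D/T_j)\leq3d(500d^4)^dN_0\cdots N_{j-1}\leq x^{1+100^{e_0}+\dots+100^{e_{j-1}}}\leq x^{3\cdot100^{e_{j-1}}}.$$
If $i=s$, then $\vol(D)\leq\wid(D)^d\leq x^{3d\cdot100^{d-1}}$, which is excluded. So $i<s$, and $T_0,\dots,T_i$ is the required tower.
\end{proof}

\section{Log Discrepancies along Subfields}\label{s4}

In this section $(Z,\Xi)$ is a sub-klt sub-pair with $K_Z+\Xi\sim_\bQ0$. The divisor $\Xi$ need not be effective. We replace the sub-pair freely by crepant log resolutions, and put
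$$N_\Xi=\lceil-\Xi\rceil\geq0,\qquad\text{so that}\qquad N_\Xi\sim_\bQ K_Z+\fr\Xi .$$

Let $\bC\subsetneq\cK\subseteq\bC(Z)$ be a subfield. For a prime divisor $P$ on a model of $\cK$, put
$$\theta(P)=\inf\{a(E,Z,\Xi)/k \;:\; \ord_E|_\cK=k\ord_P,\ k>0\}.$$
This is the log canonical threshold of the pullback of $P$ over its generic point. We extend $\theta$ homogeneously to positive multiples of $\ord_P$. Let $\eta(\cK)$ be the infimum of $\theta(P)$ over all $P$.

Let $\rho(\cK)$ be the rank of the direct image of $\OO_Z(N_\Xi)$ on a model of $\cK$. It does not depend on the models.

\begin{thm}\label{subfield}
Let $\cK\subseteq\cK'$ be two such subfields, and let $0<\eta\leq\min\{1,\eta(\cK')\}$.
\begin{itemize}
\item[(1)] If $\cK'/\cK$ is finite, then $\eta(\cK)\geq\eta/\rho(\cK)$.
\item[(2)] If $\cK'=\cK(u)$ with $u$ transcendental, then $\eta(\cK)\geq\eta^2/(8\rho^2)$, where $\rho=\rho(\cK)+\rho(\cK')$.
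\end{itemize}
\end{thm}

We first describe $\theta$ through two positive currents of controlled class. We write $\nu_P$ for the generic Lelong number along $P$ of the pullback of a current.

\begin{lemma}\label{currents}
Let $\phi:Z\to U$ be a surjective morphism onto a smooth variety, and let $\cE=\phi_*\OO_Z(N_\Xi-\phi^*K_U)$. There are closed positive currents $S_1\in c_1(\cE)+c_1(K_U)$ and $S_2\in c_1(\cE)$ such that, for every prime divisor $P$ over $U$,
$$\theta(P)=a(P,U,0)+\nu_P(S_1)-\nu_P(S_2).$$
\end{lemma}

\begin{proof}
Give $N_\Xi-K_Z$ the singular metric defined by $\fr\Xi$. It is semi-positive and has trivial multiplier ideal. By \cite{PT18} and \cite[Theorem 21.1]{HPS18}, the $L^2$ metric on $\cE$ is then Griffiths semi-positive. Let $r$ be the rank of $\cE$, and let $\sigma\in H^0(\cE\otimes K_U)$ be given by the canonical section of $N_\Xi$.

Where $\cE$ is locally free, the exterior powers of $\cE^*$ are Griffiths semi-negative, as one sees by smoothing the metric locally. So the local weight $u_2$ of $\det\cE$ is plurisubharmonic. Since $\cE\cong\wedge^{r-1}\cE^*\otimes\det\cE$ isometrically, so is $u_1=\log\|\sigma\|+u_2$. These weights extend over the missing set, which has codimension at least two, and they define $S_2$ and $S_1$.

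Let $\lambda$ be the volume form on $Z$ with zeros and poles given by $-\Xi$. By the definition of the $L^2$ metric, $\phi_*\lambda$ has density $\|\sigma\|^2=e^{2u_1-2u_2}$. Let $t$ be a local equation of $P$ at a very general point, on a smooth model of $U$. Then $\theta(P)$ is the supremum of the $c$ for which $|t|^{-2c}\phi_*\lambda$ has finite mass near that point.

By Siu's decomposition, the density on this model is
$$|t|^{2(a(P,U,0)-1+\nu_P(S_1)-\nu_P(S_2))}\,e^{2u_1'-2u_2'},$$
where $u_1',u_2'$ are plurisubharmonic with Lelong number zero at the point. By Skoda's theorem, $e^{\pm(u_1'-u_2')}$ is $L^p$ near the point for every finite $p$. H\"older's inequality gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subfield}]
Fix $P$ on a smooth model $S$ of $\cK$, and put $v_0=\ord_P$. Then $\theta(P)$ is the infimum of $\theta(v)$ over the multiples $v$ of divisorial valuations of $\cK'$ that extend $v_0$.

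In case (1), the elements of $\cK'$ are sections of $N_\Xi$ on the generic fiber over $\cK$. So all ramification indices are at most $[\cK':\cK]\leq\rho(\cK)$, and the assertion follows. We turn to (2) and fix such a $v$.

\medskip
{\em Step 1.} We place $v$ on a segment of valuations.

Inverting $u$ if necessary, assume $v(u)\geq0$. Extend $v_0$ to an algebraic closure $\overline\cK$, and let $\mathfrak G$ be the decomposition group. For $a\in\overline\cK$ with $v_0(a)\geq0$ and rational $r\geq0$, put
$$v_{a,r}\Bigl(\sum c_j(u-a)^j\Bigr)=\min_j\,(v_0(c_j)+jr).$$
On $\cK(u)$ these are multiples of divisorial valuations. Since $v$ is residually transcendental over $v_0$, it has the form $v_{a,r_1}$.

The log discrepancy of $v_{a,r}$ on $U=S\times\bP^1$ is $1+r$. Indeed, after a finite base change of $S$ making $a$ rational, $v_{a,r}$ is monomial in $u-a$ and a uniformizer.

Let $o(r)$ be the number of $\mathfrak G$-conjugates of the disc $\{a':v_0(a'-a)\geq r\}$. It is a nondecreasing, left continuous step function with rational jumps, and $o(0)=1$.

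\medskip
{\em Step 2.} We show that $\varphi(r)=\theta(v_{a,r})$ is $(1+\rho)$-Lipschitz, and that it is nondecreasing on every interval in whose interior $o(r)>\rho$.

Apply Lemma \ref{currents} to $U$. On a general fiber $\bP^1$, the bundle $\cE(-2)$ has rank $\rho(\cK')$ and $h^0=\rho(\cK)$. By Riemann--Roch, $\deg\cE|_{\bP^1}\leq\rho$. So $S_1$ and $S_2$ have degree at most $\rho$ on $\bP^1$.

By Demailly's approximation (see \cite[Section 5]{BFJ08}), $\frac1l\ord_Q\cJ(lS_j)$ tends to $\nu_Q(S_j)$ for each prime divisor $Q$ over $U$. The ideal $\cJ(lS_j)$, twisted by $l$ times the line bundle of $S_j$ and a fixed ample divisor, is globally generated. Hence, at any two of the valuations $v_{a,r}$, the Lelong numbers of $S_j$ are limits of $\frac1lv_{a,r}(p_l)$ for polynomials $p_l\in\cK[u]$ of degree at most $l\rho+O(1)$.

The slope of $r\mapsto v_{a,r}(p_l)$ is the number of roots of $p_l$ in the disc. Conjugate discs are disjoint and contain equally many roots, so this slope lies between $0$ and $\deg(p_l)/o(r)$. The log discrepancy has slope $1$. Both assertions now follow from Lemma \ref{currents}.

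\medskip
{\em Step 3.} We move $v$ to a valuation of small denominator.

Let $r_0\leq r_1$ be maximal with $o(r_0)\leq\rho$. By Step 2, $\varphi(r_0)\leq\theta(v)$. Replace $a$ by the average of its conjugates lying in the disc of parameter $r_0$. The residue characteristic is zero, so this does not change $v_{a,r_0}$. Now $a$ has at most $\rho$ conjugates under $\mathfrak G$. Hence the values of $v_0$ on $\cK(a)$ lie in $\frac1k\bZ$ for some $k\leq\rho$. Step 2 applies to the new $a$ as well.

Put $Q=2(1+\rho)/\eta$. By Dirichlet's theorem there are integers $1\leq p\leq Q$ and $p'\geq0$ with $|pkr_0-p'|\le1/Q$. For $r=p'/pk$, the valuation $pk\,v_{a,r}$ is integer-valued on $\cK'$. Therefore
$$\eta\leq pk\,\varphi(r)\leq pk\,\varphi(r_0)+\frac{1+\rho}Q\leq Q\rho\,\theta(v)+\frac\eta2 .$$
This gives $\theta(v)\geq\eta^2/(8\rho^2)$.
\end{proof}

\section{Extension Theorem for Towers}\label{s5}

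\begin{thm}\label{ext}
Let $m\geq2$, $q\geq1$ and $x\geq(mq)^{12d^2}$. Let $(Y,B+M)$ be a smooth generalized pair of dimension $d$ with $D=K_Y+B+M$ big. Assume that
\begin{itemize}
\item[(1)] $\frac12B\leq B'\leq B$, and the coefficients of $B'$ are at most $1-\frac1{mq}$;
\item[(2)] $L=mG$ is integral, where $G=K_Y+B'+M$;
\item[(3)] $T_0,\dots,T_i$ is an $x$-tower for $D$, and the maps $g_j:Y\to T_j$ are morphisms;
\item[(4)] $|L|_Z|$ is birational on a very general fiber $Z$ of $g_i$.
\end{itemize}
Then $H^0(Y,L)\to H^0(Z^1,L|_{Z^1})\oplus H^0(Z^2,L|_{Z^2})$ is surjective for any two distinct very general fibers $Z^1,Z^2$ of $g_i$. In particular, $|L|$ is birational.
\end{thm}

\begin{proof}
Write $g=g_i$, $T=T_i$ and $e=e_i$. Let $Z_j$ be a very general fiber of $g_j$, and put
$$k_j=e_j-e_{j-1},\qquad y_j=x^{100^{e_{j-1}}}\qquad(1\le j\le i).$$
We will use that $x\geq1000d^2m^2$ and $x\geq2mq$.

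\medskip
{\em Step 1.} We show that $D\preceq5dL$.

By (4), $K_Z+(e+1)L|_Z$ is effective: take the Jacobian of $e+1$ general sections. So $(1+dm)G-B'=K_Y+M+dL$ is pseudo-effective on $Z$. With $\gamma=1/(2dm)$, it follows that $G-\gamma B'$ is big on $Z$. By Lemmas \ref{WP} and \ref{KT} and (T3),
$$G-\gamma B'\succeq g^*K_T\succeq-\tfrac\gamma2D.$$
Also $G+B'\geq D$ by (1). Adding $\gamma$ times this inequality gives $(1+\gamma)G\succeq\frac\gamma2D$. Thus $D\preceq(4dm+2)G\preceq5dL$.

In particular, by (T2), $L\succeq g_j^*H_j$ for $1\le j\le i$, where $H_j$ is ample with $\Sesh(H_j)\geq10d$.

\medskip
{\em Step 2.} We bound the complete linear systems on the fibers.

For $1\le j\le i$, the divisor $D+g_j^*K_{T_j}$ is big by (T2) and Lemma \ref{KT}. Write it as $P+E$ up to $\bQ$-linear equivalence, with $P$ ample and $E\geq0$. Then $2D\sim_\bQ(D-g_j^*K_{T_j}+P)+E$, so Lemma \ref{WP} gives $\wid(D|_{Z_j})\leq2\wid(D/T_j)$. By (T1),
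\begin{equation}\label{w}
\wid(L|_{Z_j})\leq2my_j^3 .
\end{equation}
For an integer $1\le c\leq2d^2$ we get $\wid(cL|_{Z_j})+1\leq y_j^4$. Iterating Lemma \ref{count},
\begin{equation}\label{h}
h^0(Z_{j-1},cL)\leq\prod_{l<j}y_l^{4k_l}\leq y_j,\qquad \wid(cL|_{Z_{j-1}})\leq y_j .
\end{equation}

\medskip
In Steps 3--5 we assume $e\geq1$ and work on $Z$, omitting restrictions from the notation. The tower gives fields
$$\bC(Z)=\cK_0\supset\cK_1\supset\dots\supset\cK_i=\bC,$$
with corresponding fibers $Z_j$. Inequalities of divisors are taken on a high resolution $Z'\to Z$, and ``exc'' stands for some effective exceptional divisor. Since $g_j$ is a morphism on $Z$, such a divisor is also exceptional on the fiber $Z_j'\to Z_j$. For a rational function $u$, let $\Pi_u$ be its polar divisor on $Z'$.

\medskip
{\em Step 3.} We find a transcendence basis $u_1,\dots,u_{k_j}$ of $\cK_{j-1}$ over $\cK_j$ with
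\begin{equation}\label{poles}
\Pi_{u_t}\preceq3y_j^2L+\mathrm{exc}.
\end{equation}

For $j=1$, take ratios of sections of $L$. Let $j\geq2$, and let $z_1,z_2\in Z$ be very general points on different fibers of $g_{j-1}$. There is $0\le\Delta\sim_\bQ H_{j-1}$ of multiplicity at least $d$ at $g_{j-1}(z_2)$ that avoids $g_{j-1}(z_1)$. The divisor $2L-K_Z-g_{j-1}^*\Delta$ is big. By Lemma \ref{nonvan}, some section of $N=(e+2)L$ vanishes on the fiber through $z_2$ but not at $z_1$.

Send each fiber to the space of sections of $N$ vanishing on it. This defines a generically injective map from a smooth model $U$ of $\cK_{j-1}$ to a Grassmannian, and we may assume that it is a morphism. The pullback $\cE$ of the universal quotient bundle is a subsheaf of the direct image of $\OO_{Z'}(N)$. Its rank is at most $y_j$ by \eqref{h}.

The pullback of $H_{j-1}$ to $U$ still has Seshadri constant at least $10d$. So $-K_U\preceq L$ on $Z'$ by Lemma \ref{KT}. Now Lemma \ref{det}, applied to the adjoint divisor $G+\mathrm{exc}$, gives on $Z'$
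$$\det\cE\preceq y_j(e+2+2y_j)L+\mathrm{exc}\preceq3y_j^2L+\mathrm{exc}.$$
The ratios of Pl\"ucker coordinates generate $\cK_{j-1}$, and we choose the $u_t$ among them.

\medskip
{\em Step 4.} Fix $0\neq s\in H^0(Z,L)$. Put $R_s=\frac1m\dv s$ and
$$\alpha(E)=a(E,Z,B')+\ord_ER_s$$
for prime divisors $E$ over $Z$. We show that every ratio $\psi$ of two nonzero sections of $(e+2)L$ satisfies
\begin{equation}\label{function}
\ord_E\psi\leq2x^{0.68\cdot100^e}\alpha(E).
\end{equation}

We may assume that $\psi$ is not constant. Since $M$ is nef and $G$ is big, for small rational $\lambda>0$ there is $0\le\Gamma\sim_\bQ M+\lambda G$ of multiplicity at most $1/(2mq)$ at every point. Put $\Xi=B'+\Gamma-(1+\lambda)R_s$, so that $K_Z+\Xi\sim_\bQ0$.

By (1), $a(E,Z,B')\geq a(E,Z,0)/(mq)\ge2\ord_E\Gamma$. Hence
$$\tfrac1{2mq}\leq\tfrac12\alpha(E)\leq a(E,Z,\Xi)\leq2\alpha(E).$$
In the notation of Section \ref{s4}, $\eta(\cK_0)\geq1/x$. Also $N_\Xi\leq\dv s+\mathrm{exc}$ on $Z'$.

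Fix $j$, and write $k=k_j$ and $y=y_j$. We claim that
\begin{equation}\label{rho}
\rho(\cK_j(\psi,u_1,\dots,u_t))\leq y^{7k}\qquad(0\leq t\leq k).
\end{equation}
The left side is the rank, on its support, of the direct image of $\OO(N_\Xi)$ under
$$(\psi,u_1,\dots,u_t):Z_j'\to(\bP^1)^{t+1}.$$
By Koll\'ar's vanishing theorem \cite[Theorem 10.19]{Kol95}, ample twists of this direct image have no higher cohomology. So its twist by $\OO(e+1,\dots,e+1)$ is $0$-regular, and hence globally generated. The rank is therefore at most $h^0(Z_j',N')$, where
$$N'=2d^2L+\mathrm{exc}+d\sum_{t=1}^k\Pi_{u_t}.$$
The $\Pi_{u_t}$ are trivial on $Z'_{j-1}$, so $h^0(Z_{j-1}',N')\leq y$ by \eqref{h}. By \eqref{w} and \eqref{poles},
$$\wid(N'|_{Z_j'})+1\leq10d^2my^5+1\leq y^6.$$
Lemma \ref{count} now gives \eqref{rho}.

Consider the chain
$$\cK_j(\psi)\subseteq\cK_j(\psi,u_1)\subseteq\dots\subseteq\cK_j(\psi,u_1,\dots,u_k)\subseteq\cK_{j-1}(\psi).$$
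Each of its $k+1$ extensions is finite or simple transcendental. By Theorem \ref{subfield} and \eqref{rho}, each step down replaces a lower bound $\eta\le1$ by a lower bound $(\eta/y^{8k})^2$.

Suppose that $\eta(\cK_{j-1}(\psi))\geq1/y$, which holds for $j=1$. Then
$$\eta(\cK_j(\psi))\geq y^{-2^{k+1}(1+16k)}\geq y^{-68^k}\geq x^{-0.68\cdot100^{e_j}}.$$
This implies the supposition for $j+1$. For $j=i$ we obtain $\eta(\bC(\psi))\geq x^{-0.68\cdot100^e}$. Applied to the divisor $\psi=0$ of $\bP^1$, this gives \eqref{function}.

\medskip
{\em Step 5.} We show that, for every $0\le R\sim_\bQ G$ on $Z$ and every $E$,
\begin{equation}\label{lct}
\ord_ER<x^{0.7\cdot100^e}\alpha(E).
\end{equation}

The divisor $2L-K_Z-B'-R$ is big. By Lemma \ref{nonvan} there is a nonzero section $s'$ of $(e+2)L$ in $\cJ(B'+R)$. Thus $\ord_Es'>\ord_ER-a(E,Z,B')$. For $\psi=s'/s^{e+2}$ we get
$$\ord_ER<\ord_E\psi+(e+2)m\,\alpha(E).$$
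Now \eqref{function} gives \eqref{lct}.

\medskip
{\em Step 6.} We return to $Y$ and extend the sections.

If $e\geq1$, choose a rational $\delta$ between $\frac12x^{-0.7\cdot100^e}$ and $x^{-0.7\cdot100^e}$. If $e=0$, put $\delta=\frac12$. In both cases $\delta x^{100^e}>15d^2m^2$. So by (T3) and Step 1 there is an ample $\bQ$-divisor $H$ on $T$ with $\Sesh(H)\geq3d$ such that
$$G\sim_\bQ\tfrac m\delta\, g^*H+P+R,\qquad P\text{ ample},\quad R\geq0 .$$
By Lemma \ref{KT} there is $0\le F\sim_\bQ K_T+H$.

Put $a=m-1-\delta>0$. For large divisible $l$, let $l\Gamma$ be a general member of $|l(G-g^*K_T+\frac\delta{2a}P)|$, and let $\mathfrak b$ be the base ideal of this system. Set
$$\Theta=B'+a\Gamma+\delta R+a\,g^*F .$$
Then
\begin{equation}\label{ample}
L-K_Y-\Theta-g^*H\sim_\bQ M+\tfrac\delta2P+\delta g^*H\quad\text{is ample.}
\end{equation}

We claim that every nonzero $s\in H^0(Z,L|_Z)$ lies in $\cJ(\Theta|_Z)$. This is trivial if $e=0$. Otherwise $\mathfrak b\OO_Z$ contains the local equation of $s^{l/m}$, by Lemma \ref{WP}. Since $\Gamma$ and $Z$ are general, on $Z$ we have
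$$\cJ(\Theta|_Z)=\cJ(B'+\delta R;\mathfrak b^{a/l})\supseteq\cJ(B'+\delta R+aR_s).$$
The section $s$ lies in the last ideal provided that, for all $E$,
$$a(E,Z,B')+(1+\delta)\ord_ER_s>\delta\ord_E(R|_Z).$$
This holds by \eqref{lct}, because $R|_Z$ is contained in an effective divisor $\bQ$-linearly equivalent to $G|_Z$. The claim is proved.

Let $\pi:W\to Y$ be a log resolution of $\Theta$, and put $L_W=\pi^*L+K_{W/Y}-\rd{\pi^*\Theta}$. By the claim, the sections of $L_W$ on a very general fiber of $W\to T$ are exactly those of $L|_Z$.

Blow up the two fibers $W^1,W^2$, with exceptional divisors $E^1,E^2$. Since $\Sesh(H)\geq2\dim T$, the pullback of $H$ minus $(\dim T)(E^1+E^2)$ is nef. By \eqref{ample} and Kawamata--Viehweg vanishing on the blowup,
$$H^1(W,\OO_W(L_W)\otimes\mathcal I_{W^1\cup W^2})=0 .$$
As $H^0(W,L_W)\subseteq H^0(Y,L)$, the restriction map is surjective. Together with (4), this shows that $|L|$ separates very general points.
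\end{proof}

\section{Proofs and Applications}\label{s6}

The main results differ only in the boundary placed on the fiber. The next proposition covers all the choices we need.

\begin{prop}\label{reduce}
Let $m\geq2$, and let $(V,C)$ be lc with $\kappa(K_V+C)=d\geq1$. Let $q\geq q(V,C)$ be a real number, and assume that $\ivol(K_V+C)>(mq)^{300^d}$. Then there is a fibration $f:V\dashrightarrow T$, with $\dim T>0$ and factoring through the Iitaka fibration, such that $K_V+C$ satisfies $\cS((mq)^{12})$ over $T$ and the following holds.

Let $\pi:V'\to V$ be a birational morphism and $(V',C')$ an lc pair such that
\begin{itemize}
\item[(a)] $\pi_*C'\leq C$ and $2(K_{V'}+C')\geq_\bQ\pi^*(K_V+C)$;
\item[(b)] the nonzero coefficients of $C'$ are at least $1/m$;
\item[(c)] no lc place of $(V',C')$ is vertical;
\item[(d)] $f\circ\pi$ is almost holomorphic.
\end{itemize}
If $m$ is an Iitaka degree of a very general fiber $(X,C'|_X)$, then it is an Iitaka degree of $(V,C)$.
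\end{prop}

\begin{proof}
Let $D$ be attached to $(V,C)$ by Construction \ref{cbf}, and put $x=(mq)^{12d^2}$. Since $36d^3\cdot100^{d-1}\leq300^d$, Theorem \ref{tower} gives an $x$-tower $T_0,\dots,T_i$ for $D$ and $\frac12D$. Take $T=T_i$. Condition $\cS$ passes between a pair and its base by \eqref{sections}.

By (a), the sections of $(V',C')$ are sections of $(V,C)$, and the two pairs have the same Iitaka fibration. So they have the same $b$ and $\omega$, and $q(V',C')=q(V,C)$. Apply Construction \ref{cbf} to $(V',C')$, with a base $Y'$ on which the maps to all $T_j$ are morphisms, and let $D'$ be the resulting divisor. By (a) and \eqref{sections}, condition (T1) passes from $D$ to $D'$, while (T2) and (T3) pass from $\frac12D$ to $D'$.

Let $Z$ be the fiber of $Y'\to T$ under $X$. By (d) and \eqref{sections}, the sections of degree $l$ on $X$ vanish unless $b\mid l$, and then they come from sections of $\rd{lD'}|_Z$. As $D'$ is big, the Iitaka fibration of $X$ is $X\dashrightarrow Z$. So if $m$ is an Iitaka degree of $X$, then $b\mid m$ and $|\rd{mD'}|_Z|$ is birational. By Lemma \ref{round} and Theorem \ref{ext}, $|\rd{mD'}|$ is birational. We conclude by \eqref{sections}.
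\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ from Proposition \ref{reduce}. Let $\pi:V'\to V$ be a log resolution on which $f$ and the Iitaka fibration $h:V'\to Y$ are morphisms.

Choose a divisor $\Sigma\subset Y$ containing the images of the strata of $\rd{\widetilde C}$ that do not dominate $Y$. Blow up over $\Sigma$ until $\widetilde C+h^*\Sigma$ has snc support. Then every stratum of $\rd{\widetilde C}-S$ dominates $Y$.

Put $C'=\widetilde C-(1-\sigma)S$, with $\sigma<1$ rational and close to $1$. Conditions (b), (c) and (d) hold. Since $S$ is vertical, some multiple of $\pi^*(K_V+C)$ is $\geq_\bQ S$, and this gives (a). Finally $\rd{mC'}=\rd{m\widetilde C}-S$, and the two boundaries give the same Iitaka fibration on $X$. So Proposition \ref{reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Taking products with abelian varieties, we see that the hypothesis on $m$ holds in all dimensions below $n$. A curve of genus two shows that $m\geq3$. The line $\bP^1$ with many points of coefficient $\phi$ shows that $m\phi\geq1$ for all nonzero $\phi\in\Phi$.

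In case (3), apply Proposition \ref{reduce} to a resolution of $f$ with $C'=0$. In case (2), follow the proof of Theorem \ref{main} with $\sigma\in\Phi$. It remains to treat (1), where we may assume that $V$ is $\bQ$-factorial.

\medskip
{\em Step 1.} We set up a minimal model program.

Apply Proposition \ref{reduce} with $qn/\epsilon$ in place of $q$. On a log resolution $V_1\to V$ of $f$, the pullback of $K_V+C$ is $\geq_\bQ\frac4\epsilon f^*H$, where $H$ is ample with $\Sesh(H)\geq3n$. Let $C_1$ be the strict transform of $C$ plus $1-\frac\epsilon2$ times the reduced ex\-cep\-tional divisor. Let $\Theta_1\sim_\bQ f^*H$ be general with small coefficients. Then $(V_1,C_1+\Theta_1)$ is $\frac\epsilon2$-lc. By \cite{BCHM10}, an MMP with scaling on $K_{V_1}+C_1+\Theta_1$ over $V$ ends with a model $\pi:V'\to V$.

\medskip
{\em Step 2.} We show that the map to $T$ stays almost holomorphic.

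Suppose this holds on $V_j$, and let $R$ be the next extremal ray. If its locus misses the general fiber, there is nothing to prove. Otherwise $\Theta_j\cdot R\geq0$, because $\Theta_j$ moves freely near that fiber. By \cite{Kaw91}, there is a curve $\gamma$ in $R$ meeting a very general fiber with
$$\Theta_j\cdot\gamma<-(K_{V_j}+C_j)\cdot\gamma\leq2n .$$
If $\gamma$ were not contracted by $f$, we would have $\Theta_j\cdot\gamma\geq3n$. Hence $\gamma$ lies in the fiber, and $\Theta_j\cdot R=0$. It follows that every curve in $R$ meeting a general fiber lies in that fiber. So this step of the MMP is a step over a dense open subset of $T$.

\medskip
{\em Step 3.} We discard the exceptional part of the boundary.

Let $E$ be the reduced exceptional divisor of $\pi$, let $C'$ and $\Theta'$ be the strict transforms of $C$ and $\Theta_1$, and put $\Theta_V=\pi_*\Theta'$. The $\epsilon$-lc condition and the negativity lemma give
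\begin{align*}
\pi^*(K_V+C)+\tfrac\epsilon2E+\Theta'&\leq K_{V'}+C'+(1-\tfrac\epsilon2)E+\Theta'\\
&\leq\pi^*(K_V+C+\Theta_V).
\end{align*}
Therefore
\begin{equation}\label{neg}
\pi^*\Theta_V-\Theta'\geq\tfrac\epsilon2E .
\end{equation}
Since $K_V+C\geq_\bQ\frac4\epsilon\Theta_V$, we obtain $\pi^*(K_V+C)\geq_\bQ2E$. Also $K_{V'}+C'\geq\pi^*(K_V+C)-E$. Thus (a) holds.

The pair $(V',C')$ is $\frac\epsilon2$-lc with coefficients in $\Phi$, and so is its general fiber. Proposition \ref{reduce} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
We use two results. First, an lc pair with pseudo-effective log canonical divisor has a good minimal model. This is due to OpenAI; see \cite[Theorem 1.1]{HJL26}. Second, suppose that $h:V\to Y$ is a contraction, $(V,C)$ is lc of dimension $n$, and $K_V+C+\frac1m\dv\psi=h^*D$. Then the corresponding moduli b-divisor becomes b-Cartier after multiplication by an integer $p(n,m)$ \cite[Theorem 1.6]{HLS26}; see also \cite{OAI26}.

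On a good minimal model, the hypothesis on $m$ applies to the general Iitaka fiber (in case (3), to a resolution of it). So $b\mid m$, and $\omega^{m/b}$ gives an equality of the above form. Hence $q(V,C)\leq p(n,m)$.

The Iitaka degrees of any pair are closed under addition. So the integers satisfying the hypothesis form a subsemigroup of $\bZ_{>0}$, which is finitely generated. The largest of the thresholds for the generators works for all its elements.
\end{proof}

\begin{rem}
In \cite{Liu26} the lower-dimensional pairs are also required to admit stable minimal models with the same bound $u$. The proof of Theorem \ref{lifting}(1) preserves this condition, as follows.

Start with a small $\bQ$-factorialization of the stable minimal model. Then $f$ is a morphism near the general Iitaka fiber, so $\pi$ is an isomorphism there by \eqref{neg}. Thus the general Iitaka fibers of $X$ are polarized Iitaka fibers of $V$. They are disjoint from the stable base locus, so they are unchanged on passing to a $\bQ$-factorial good minimal model of $X$. An MMP for the polarization over the base \cite{BCHM10} then makes it relatively semi-ample without changing its volume on the fiber.
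\end{rem}

\section{Examples}\label{s7}

The first example shows that singularities of $V$ can create new boundary on the fibers.

\begin{eg}\label{elliptic}
Let $W\to\bP^1$ be a relatively minimal elliptic surface with fiber $F$ and a section $E$, where $E^2=-r\le-3$. Then $K_W\sim(r-2)F$. Contracting $E$ gives a $\frac2r$-lc surface $V$. The pullback of $K_V$ is $K_W+(1-\frac2r)E$, which is nef of volume $(r-2)^2/r$. The sections of $3K_V$ restrict to sections of a divisor of degree at most $2$ on $F$. So $|3K_V|$ is not birational, however large the volume is.

On the other hand, $3$ is an Iitaka degree of every curve with reduced boundary and nonnegative Iitaka dimension. Hence the threshold in Theorem \ref{lifting}(1) must depend on $\epsilon$, Theorem \ref{lifting}(2) fails for $\Phi=\{0,1\}$, and $S|_X$ cannot be omitted from Theorem \ref{main}.
\end{eg}

The second example is the source of the lower bound.

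\begin{eg}\label{sylvester}
Fix $n,m\geq2$. Define
$$a_1=3,\qquad a_j=ma_1\cdots a_{j-1}+1\quad(1<j<n),\qquad a_n=ma_1\cdots a_{n-1}.$$
By induction, $\sum_{j=2}^nm/a_j=\frac13$ and $a_n\geq(3m)^{2^{n-2}}$. Let $Q$ be the lattice simplex
$$Q=\Bigl\{u\in\mathbb R^n_{\geq0}:\sum u_j/a_j\leq1\Bigr\}.$$

Let $V$ be a smooth projective toric compactification of $\mathbb A^n$ that dominates the toric variety of $Q$ and $\bP^n$, and on which the coordinate $z_n$ is a morphism to $\bP^1$. Let $\Sigma=V\setminus\mathbb A^n$, and let $\Gamma$ be a general member of the free system defined by $Q$. For $\sigma<1$ close to $1$, put
$$C=\tfrac1m\Gamma+(1-\tfrac1m)\{z_1=0\}+\sigma\Sigma,\qquad L=\rd{m(K_V+C)}.$$
The pair $(V,C)$ is log smooth and klt. The space $H^0(V,L)$ is spanned by the monomials $z^u$ with $u$ in the interior of $Q$ and $u_2,\dots,u_n\geq m$. We record three properties.

(i) \emph{$|L|$ is not birational.} Indeed, $u_1/3<1-\frac13$ forces $u_1=1$ for all these monomials.

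(ii) \emph{On each fiber $z_n=t$ with $t\in\bC^*$, the complete system of $L$ embeds the torus.} Its sections have the same description with the last coordinate omitted. Since $\sum_{j=2}^{n-1}m/a_j<\frac13$, the exponents include $(1,m,\dots,m)$ and its translates by all unit vectors.

(iii) \emph{$m(K_V+C)-\frac18(A+a_n\Pi)$ is $\bQ$-linearly equivalent to an effective toric divisor.} Here $A$ is the pullback of a hyperplane of $\bP^n$, and $\Pi$ is a fiber of $z_n$. To see this, translate the polytope of $\frac18(A+a_n\Pi)$ by $(1,m,\dots,m)$. On the translate, $\sum u_j/a_j\leq\frac23+\frac1{24}+\frac18<1$. So it lies in the polytope of $m(K_V+C)$ when $\sigma$ is close to $1$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{optimal}]
The upper bound is Theorem \ref{main} with $q=1$.

For the lower bound, start with the pair of Example \ref{sylvester}. It is of log general type by (iii), and $m$ is not an Iitaka degree of it by (i). As long as the volume exceeds $v(n,m)$, pass to a very general fiber given by the conclusion of Theorem \ref{main}, and lower the coefficients equal to $1$ very slightly. The new pair is again log smooth, klt and of log general type, and $m$ is not an Iitaka degree of it. In particular, it is not a point.

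The process ends with such a pair $(X,C_X)$ of dimension $k\geq1$ and volume at most $v(n,m)$. The morphism $X\to V$ is birational onto a subvariety meeting the torus, and $K_X+C_X\geq(K_V+C)|_X$ for suitable canonical divisors. By (ii), $z_n$ is not constant on $X$, so $A^{k-1}\cdot\Pi\cdot X\geq1$. Now (iii) gives
$$v(n,m)\geq\vol(K_X+C_X)\geq\frac{(A+a_n\Pi)^k\cdot X}{(8m)^k}\geq\frac{a_n}{(8m)^n}\ge\frac{(3m)^{2^{n-2}}}{(8m)^n}.$$
\end{proof}

\end{document}
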